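\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\rk}{\on{rk}}
\newcommand{\im}{\on{im}}
\newcommand{\wt}{\on{wt}}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\be}{\mathsf e}
\newcommand{\bbf}{\mathsf f}
\newcommand{\sW}{\mathsf W}
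\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\title[Window equivalences and braid group actions]{Window equivalences and braid group actions on quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the affine braid group action of Cautis, Kamnitzer and Licata on derived categories of Nakajima quiver varieties is given by magic window equivalences. For every quiver, the equivalence attached to a Weyl group element is a single window equivalence, and every window equivalence across the wall of a real root is a Rickard complex twisted by explicit line bundles. This extends a theorem of Tseu on cotangent bundles of Grassmannians. We also prove Tseu's prediction that the kernel of a Rickard complex on the Landau--Ginzburg model is a line bundle on the closure of the graph of the flop.
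\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$ and Cartan matrix $C$, and fix a framing vector $d\in\mathbb N^I$. A dimension vector $v$ and a generic stability parameter $\theta\in\bR^I$ determine a Nakajima quiver variety $\fM_\theta(v)$, the Hamiltonian reduction of a symplectic representation $X_v$ of a group $G_v$. The Weyl group $\sW$ generated by the loop-free vertices relates different chambers and dimension vectors through the Lusztig--Maffei--Nakajima (LMN) isomorphisms
\[
S_\sigma:\fM_{\sigma^{-1}\theta}(v)\iso\fM_\theta(\sigma*v),\qquad\sigma\in\sW .
\]
Besides these isomorphisms, there are two quite different sources of derived equivalences between quiver varieties.

The first is representation theory. When $Q$ has no loops or multiple edges and $\theta$ is dominant, Cautis, Kamnitzer and Licata \cite{CKL-quiver} lift Nakajima's Kac--Moody action to the categories $\Db(\fM_\theta(v))$. Each vertex $i$ gives a categorical $\fsl(2)$ action, and the convolution of its Rickard complex is an equivalence $\bT_i$. These equivalences satisfy the braid relations \cite{CK}, so a reduced word for $\sigma$ defines
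\[
\bT_\sigma:\Db(\fM_\theta(v))\iso\Db(\fM_\theta(\sigma*v)).
\]
Together with the tautological line bundles, they generate an action of the affine braid group. We recall the construction in \S\ref{sec:sl2}, in a form that applies to any loop-free vertex of any quiver.

The second is variation of GIT quotient. For each generic $\delta\in\bR^I$, Halpern-Leistner and Sam \cite{HLS} define a magic window category of matrix factorizations on the Landau--Ginzburg (LG) model $X_v\oplus\fg_v$. It is identified with $\Db(\fM_\theta(v))$ for all generic $\theta$ at once (\S\ref{sec:magic}), and this gives window equivalences
\[
\bW^\delta_{\theta,\theta'}:\Db(\fM_\theta(v))\iso\Db(\fM_{\theta'}(v)).
\]
They form a representation of the fundamental groupoid of a K\"ahler moduli space. The parallel with the braid group action is pointed out in \cite[\S1.1]{HLS}.

Tseu \cite{Tseu} identified the two constructions for the quiver with one vertex and no edges, that is, for the stratified Mukai flop of $T^*\Gr(k,\bC^N)$ with $2k\le N$. Our main result (Theorem~\ref{thm:main}) identifies them for every quiver, every dimension vector and every element of the Weyl group.

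\begin{introthm}\label{thm:A}
Let $\theta$ be generic and dominant, and let $\sigma\in\sW$. Let $x\in\bR^I$ be generic with $0<x\cdot\alpha<1$ for every positive root $\alpha$ such that $\sigma\alpha$ is negative, and put $\delta=\frac12(d-Cv)-x$. Then the diagram
\[
\begin{tikzcd}[column sep=huge]
\Db(\fM_\theta(v))\arrow[r,"{\bW^\delta_{\theta,\sigma^{-1}\theta}}"]\arrow[dr,"\bT_\sigma"'] & \Db(\fM_{\sigma^{-1}\theta}(v))\arrow[d,"S_\sigma"]\\
& \Db(\fM_\theta(\sigma*v))
\end{tikzcd}
\]
commutes.
\end{introthm}

Any small generic $x$ with positive entries will do. Every other window gives an explicit word in the affine braid group. For Dynkin quivers it follows that the monodromy group of \cite{HLS} is exactly the image of the pure affine braid group (Corollary~\ref{cor:mon}). The chambers need not lie in the Tits cone: every window equivalence across the wall of a real root is a twisted Rickard complex (Corollary~\ref{cor:real}).

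Tseu also speculated \cite[\S3.4]{Tseu} that on the LG model the whole Rickard complex collapses to a line bundle on one irreducible variety, called $C_k$ there. The case $k=1$ is treated in that paper, and the case $k=2$ is attributed to Segal. We prove this for all $k$ and all quivers (Theorem~\ref{thm:graph}).

\begin{introthm}\label{thm:B}
Under the Kn\"orrer periodicity, the equivalence $S_i\circ\bT_i$ is induced by the kernel
\[
\cO_\Gamma\otimes\det(V_i)^{v_i}\otimes\det(V_i')^{-v_i},
\]
where $\Gamma$ is the closure of the graph of the birational map between the two LG models, and $V_i,V_i'$ are their tautological bundles. The variety $\Gamma$ is Cohen--Macaulay.
\end{introthm}

The wall of an imaginary root carries no $\fsl(2)$ action, and we do not construct an analogue of the Rickard complex for it. Two of our results do cover such walls: the Weyl symmetry of windows (Theorem~\ref{thm:refl}), and a description of the LG kernel of any window equivalence as a single sheaf (Proposition~\ref{prop:ideal}).

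The proof has three steps. In \S\ref{sec:Hecke}--\ref{sec:sl2} we write $\bT_i$ as a smooth base change from cotangent bundles of Grassmannians; the idea of reducing to that case is from \cite{CKL-quiver}. We then need the rank one comparison over an arbitrary base, and also for $2k>N$, so we prove it afresh in \S\ref{sec:kernel}--\ref{sec:stack}. Following Tseu, we extend the kernel over the unstable locus by dropping a surjectivity condition, and we check the window condition on a smaller model. The check itself is different. We use Cautis's description \cite{Cautis} of the kernel as the extension of a line bundle. This sheaf has two filtrations, each of which confines its weights to an interval that is too long by one, and the window comes from the intersection of the two intervals. Finally, in \S\ref{sec:refl} we show that the LMN isomorphisms carry windows to windows, although they change the gauge group. This allows successive wall-crossings to be merged into one. Here we use the intrinsic view of windows due to Halpern-Leistner \cite{HL-theta} and Toda \cite{Toda}. Theorem~\ref{thm:B} needs a further argument with tilting bundles, given in \S\ref{sec:graph}.

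\section{Preliminaries}

We work over $\bC$. Functors, fibres of complexes and zero loci of moment maps are derived, unless we say otherwise.

\subsection{Nakajima quiver varieties}\label{sec:Nak}

Loops and multiple edges are allowed in $Q$. The matrix $C$ is $2\cdot\on{id}$ minus the adjacency matrix of the double of $Q$. We write $\alpha_i$ for the standard basis of the lattice of dimension vectors, and $\varpi_i$ for the dual basis of the parameter space $\bR^I$. For $\dim V_i=v_i$, the group $G_v=\prod_i\GL(V_i)$ acts on
\[
X_v=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_i\bigl(\Hom(V_i,\bC^{d_i})\oplus\Hom(\bC^{d_i},V_i)\bigr),
\]
where the first sum runs over the arrows of the double. Let $\mu$ be the moment map and $\fX_v=[\mu^{-1}(0)/G_v]$. For $\chi\in\bR^I$, consider the real line bundle $\cL_\chi=\bigotimes_i\det(V_i)^{\chi_i}$. When $\chi$ is integral, $\cL_\chi$ also denotes the functor of tensoring with it.

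A point of $X_v$ is \emph{$\theta$-semistable} if $\theta\cdot\dim U\le0$ for every subrepresentation $U$ killed by the maps to the framing, and $\theta\cdot\dim U\ge0$ for every quotient $U$ that kills the maps from the framing. This is GIT semistability for $\cL_{-\theta}$; whenever an actual linearization is needed, we use a rational parameter with the same semistable loci. We call $\theta\in\bR^I$ \emph{generic} if $\theta\cdot u\notin\mathbb Q$ for all nonzero $u\in\bZ^I$. Such parameters are dense, so they represent all chambers and all windows. For generic $\theta$ the group $G_v$ acts freely on the semistable locus $X_v^\theta$, and the \emph{quiver variety} $\fM_\theta(v)$ is the corresponding open substack of $\fX_v$ \cite{Nak98}. We only consider $v$ for which it is nonempty. It is the same for all \emph{dominant} $\theta$, that is, for $\theta\in\bR^I_{>0}$.

Put $\lambda=\lambda(v)=d-Cv$. A loop-free vertex $i$ defines reflections
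\[
s_iu=u-(Cu)_i\alpha_i,\qquad s_i\theta=\theta-\theta_iC\alpha_i,\qquad s_i*v=v+\lambda_i\alpha_i .
\]
They generate actions of $\sW$, with $\sigma\theta\cdot\sigma u=\theta\cdot u$ and $\lambda(\sigma*v)=\sigma\lambda(v)$. The \emph{real roots} are the vectors $\sigma\alpha_i$ with $i$ loop-free.

The basic example is attached to vector spaces $V$ and $F$ of dimensions $k\le N$:
\[
X_k=\Hom(V,F)\oplus\Hom(F,V)\ni(a,b),\qquad\fX_k=[\{ba=0\}/\GL(V)].
\]
Let $Y_k^+$ and $Y_k^-$ be the open substacks where $a$ is injective and where $b$ is surjective, respectively. Both map to $\gl(F)$ by $f=ab$, and
\[
Y_k^+=T^*\Gr(k,F)=\{(V,f)\mid\im f\subset V\subset\ker f\}.
\]
Taking $\ker b$ gives a $\GL(F)$-equivariant isomorphism over $\gl(F)$,
\begin{equation}\label{eq:LMN}
Y_k^-\cong Y^+_{N-k}.
\end{equation}

Now fix a loop-free vertex $i$ of $Q$, and put
\[
V=V_i,\qquad F=\bC^{d_i}\oplus\bigoplus_{i\to j}V_j,\qquad K=\prod_{j\ne i}\GL(V_j).
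\]
Then $k=v_i$, $\lambda_i=N-2k$ and $X_v=X_k\oplus X'$, where $X'$ collects the maps that do not involve $V_i$. After absorbing the orientation signs into $b$, the moment map is $(ba,\mu'(ab,x'))$. Here
\[
\mu':\gl(F)\times X'\longrightarrow\fk^\vee,\qquad\mu'(f,x')=\mu_{X'}(x')-\pi(f),
\]
and $\pi$ is the transpose of $\fk\to\gl(F)$. Thus $\fX_v$ is the base change of $[\fX_k/\GL(F)]$ along
\begin{equation}\label{eq:base}
\fB=[\mu'^{-1}(0)/K]\longrightarrow\fb=[\gl(F)/\GL(F)].
\end{equation}
The base change of $Y_k^\pm$ is an open substack $\fX_v^\pm\subset\fX_v$, the stacky Hamiltonian reduction of $Y_k^\pm\times X'$ by $K$. If $\pm\theta_i>0$, then $\cL_{-\theta}$ is ample on $Y_k^\pm\times X'$. Taking the GIT quotient in two stages shows that $\fM_\theta(v)$ is then the $K$-semistable locus of $\fX_v^\pm$.

Since $(s_i*v)_i=N-k$, the isomorphism \eqref{eq:LMN} induces $S_i:\fX_v^\pm\cong\fX^\mp_{s_i*v}$. It carries $\cL_\chi$ to $\cL_{s_i\chi}$, so it restricts to the \emph{LMN isomorphism}
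\[
S_i:\fM_\theta(v)\iso\fM_{s_i\theta}(s_i*v),\qquad S_i^2=\on{id}.
\]
We use the same symbol for the induced equivalence. The $S_i$ satisfy the Coxeter relations \cite{Maffei,Nak03}, and so define $S_\sigma$ for $\sigma\in\sW$. Loops play no role in this, because a relation involves two loop-free vertices and the rest of the quiver can be treated as framing.

\subsection{Magic window categories}\label{sec:magic}

Let a connected reductive group $G$ act on a smooth symplectic variety $Y$, projective over an affine variety, with moment map $\mu$. Write
\[
\kappa:\fY=[\mu^{-1}(0)/G]\longrightarrow[Y/G]
\]
for the embedding. The LG model is $Y\times\fg$ with potential $w(y,\xi)=\langle\mu(y),\xi\rangle$, graded by placing the linear functions on $\fg$ in degree two. The Kn\"orrer periodicity (\cite{Isik}, \cite[\S2.3]{Toda}) is an equivalence with the category of graded matrix factorizations,
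\[
\Psi:\Db(\fY)\iso\MF([Y\times\fg/G],w),
\]
compatible with restriction to invariant open subsets of $Y$. An object $\cF$ is represented by a bounded complex $\kappa_*\cF$ of equivariant vector bundles with an action of the Koszul algebra of $\mu$. Then $\Psi\cF$ is the pullback of $\kappa_*\cF$ to $Y\times\fg$, with the action of the Koszul generator $\xi\in\fg$ added to the differential. In particular, $\Psi\cF$ restricts to $\kappa_*\cF$ on $\xi=0$.

For a cocharacter $\gamma$ acting on a vector space $E$, let $\eta_\gamma(E)$ be the sum of the positive weights. Take $Y=X_v$, and view $\delta\in\bR^I$ as the real character $\cL_\delta$ of $G_v$. The \emph{magic window} is the polytope of weights $\chi$ such that
\begin{equation}\label{eq:window}
|\langle\gamma,\chi-\delta\rangle|\le\tfrac12\eta_\gamma(X_v)
\end{equation}
for every cocharacter $\gamma$ of the maximal torus. A \emph{window bundle} on $[X_v\oplus\fg_v/G_v]$ is the bundle attached to a representation with all weights in the window. Let $\cW_\delta$ be the category of matrix factorizations whose components are window bundles. For generic $\theta$, consider the smooth varieties
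\[
\cU_\theta=(X_v^\theta\times\fg_v)/G_v\ \subset\ \cY_\theta=(X_v\oplus\fg_v)^\theta/G_v .
\]

\begin{thm}[{\cite[\S3, \S5]{HLS}; see also \cite[\S2]{Tseu}}]\label{thm:HLS}
Let $\delta$ and $\theta$ be generic.
\begin{enumerate}
\item The direct sum $\cV$ of the irreducible window bundles restricts to a tilting generator $\cV_\theta$ on $\cY_\theta$, with the same endomorphism algebra.
\item The restriction functors $\cW_\delta\to\MF(\cY_\theta,w)\to\MF(\cU_\theta,w)$ are equivalences.
\end{enumerate}
\end{thm}

Through $\Psi$ we regard $\cW_\delta$ as a subcategory of $\Db(\fX_v)$. The \emph{window equivalence} is obtained from two restriction functors,
\[
\bW^\delta_{\theta,\theta'}:\Db(\fM_\theta(v))\xleftarrow{\ \sim\ }\cW_\delta\iso\Db(\fM_{\theta'}(v)).
\]
It depends on $\theta$ and $\theta'$ only through the open substacks of $\fX_v$ that they define. For integral $\chi$, the definition gives
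\begin{equation}\label{eq:formal}
\bW^\delta_{\theta',\theta''}\circ\bW^\delta_{\theta,\theta'}\simeq\bW^\delta_{\theta,\theta''},\qquad
\bW^\delta_{\theta,\theta'}\simeq\cL_{-\chi}\circ\bW^{\delta+\chi}_{\theta,\theta'}\circ\cL_\chi .
\end{equation}

\subsection{Grade restriction rules}\label{sec:grr}

Return to a general $Y$, and suppose that $G=G_0\times G_1$. For a real equivariant line bundle $\delta$ on $Y$, let $\cG_\delta(Y,G_0)\subset\Db(\fY)$ be the full subcategory of objects $\cF$ with the following property. For every cocharacter $\gamma$ of $G_0$ and every $\gamma$-fixed point $y\in Y$, all weights $m$ of $\gamma$ on $(\kappa_*\cF)|_y$ satisfy
\begin{equation}\label{eq:grr}
|m-\wt_\gamma\delta_y|\le\tfrac12\eta_\gamma(T_yY).
\end{equation}
By \eqref{eq:window}, we have $\cW_\delta\subset\cG_\delta(X_v,G_v)\subset\cG_\delta(X_v,\GL(V_i))$. The next lemma is a variant of the arguments in \cite[\S5]{HLS}.

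\begin{lem}\label{lem:ff}
Let $\cL$ be an ample $G$-linearized line bundle on $Y$, and let $Y^{\mathrm{ss}}$ and $\fY^{\mathrm{ss}}$ be the semistable loci for $G_0$. Suppose that $\wt_\gamma\delta_y\notin\mathbb Q$ whenever $\gamma$, $y$ are as above and $\wt_\gamma\cL_y\ne0$. Then the restriction $\cG_\delta(Y,G_0)\to\Db(\fY^{\mathrm{ss}})$ is fully faithful.
\end{lem}

\begin{proof}
Consider the Kempf--Ness strata for $G_0$ acting on $Y\times\fg$, which we take to be connected. The \emph{width} of a stratum is the weight of its cocharacter on the determinant of its conormal bundle. Choose a half-open interval of this width for each stratum. By \cite[Theorem 2.10]{HL}, restriction to $(Y\times\fg)^{\mathrm{ss}}$ is fully faithful on complexes whose weights along the fixed loci of the strata lie in these intervals. At a fixed point $(y,\xi)$ of a stratum with cocharacter $\gamma$, the width is
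\[
\eta_\gamma(T_yY\oplus\fg)-\eta_\gamma(\fg_0)=\eta_\gamma(T_yY).
\]
Since $\wt_\gamma\cL_y\neq0$, the interval \eqref{eq:grr} has irrational endpoints. So the theorem applies to the pullbacks of $\kappa_*\cF$ and $\kappa_*\cF'$, for $\cF,\cF'\in\cG_\delta(Y,G_0)$.

Filter a \v Cech complex of $\mathcal Hom(\Psi\cF,\Psi\cF')$ by the degree in $\xi$. This filtration is finite in each total degree, and the associated graded complex computes the morphisms between the two pullbacks. Taking invariants under $G_0$ and then $G_1$, we see that $\Hom(\Psi\cF,\Psi\cF')$ is unchanged by restriction to $(Y\times\fg)^{\mathrm{ss}}$.

The complex $\mathcal Hom(\Psi\cF,\Psi\cF')$ is acyclic away from the critical locus of $w$. It therefore remains to show that every semistable critical point lies in $Y^{\mathrm{ss}}\times\fg$. If $(y,\xi)$ is critical, then $\xi$ lies in the Lie algebra of the stabilizer of $y$. Suppose that $y$ is unstable, with optimal cocharacter $\gamma$. The parabolic subgroup $P_\gamma\subset G_0$ is canonically attached to $y$ \cite{Kempf78}, so it is normalized by the stabilizer of $y$ in $G$. Hence $\xi\in\on{Lie}P_\gamma\oplus\fg_1$, and $\gamma$ destabilizes $(y,\xi)$ as well.
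\end{proof}

\section{The categorical action}

We keep the notation attached to a loop-free vertex $i$ in \S\ref{sec:Nak}. A point $\theta^0$ of the wall $\alpha^\perp$ of a real root is \emph{general} if the only integral vectors orthogonal to it are the multiples of $\alpha$. Unless stated otherwise, $\theta^0$ is a general point of $\alpha_i^\perp$, and $\theta^\pm$ are generic parameters sufficiently close to it with $\pm\theta_i^\pm>0$. Note that $s_i\theta^\pm$ and $\theta^\mp$ define the same semistable loci. If the other entries of $\theta^0$ are positive, then $\theta^+$ is dominant.

\subsection{Hecke correspondences}\label{sec:Hecke}

Let $\widetilde B\subset\gl(F)\times X'$ be the $\theta^0$-semistable locus for $K$, and let $B\subset\fB$ be the corresponding open substack. Neither depends on $k=v_i$.

\begin{lem}\label{lem:base}
The group $K$ acts freely on $\widetilde B$, and $B$ is a variety that is smooth over $\fb$. For $0\le k\le N$,
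\[
\fM_{\theta^\pm}(v)=[Y_k^\pm/\GL(F)]\times_\fb B .
\]
\end{lem}

\begin{proof}
The $\GL(V)$-invariant functions on $X_k$ are generated by the entries of $ab$. As $K$ is reductive, it follows that $X_v^{\theta^0}$ is the preimage of $\widetilde B$. Moving from $\theta^0$ to $\theta^\pm$ only affects the inequalities for subrepresentations and quotients supported at $i$. So $X_v^{\theta^\pm}$ is the part of $X_v^{\theta^0}$ where $a$ is injective, respectively where $b$ is surjective. This proves the formula.

Given $(f,x')\in\widetilde B$, factor $f=ab$ through its image. This gives a $\theta^+$-semistable representation with $v_i=\rk f$. An element of $K$ that fixes $(f,x')$ extends to an automorphism of this representation, so it is trivial. Finally, the restriction of $\mu'$ to the product of an adjoint orbit with $X'$ is a moment map, and hence a submersion wherever $K$ acts freely. This says that $B\to\fb$ is smooth.
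\end{proof}

For $0\le m\le n\le N$, the \emph{Hecke correspondence} in $Y_m^+\times Y_n^+$ is
\[
\fZ_{m,n}=\{(U_m\subset U_n\subset F,\ f)\mid\im f\subset U_m,\ U_n\subset\ker f\}.
\]
It is a vector bundle over a flag variety, and has half the dimension of the product. Its base change to $B$ parametrizes pairs of $\theta^+$-stable representations, one contained in the other, with quotient supported at $i$. For dominant $\theta^+$, this is the Hecke correspondence of \cite[\S3.4]{CKL-quiver}.

\subsection{The geometric categorical action}\label{sec:sl2}

Following \cite{CKL-Duke,CKL-sl2}, let
\[
\be^{n,m}:\Db(Y_n^+)\rightleftarrows\Db(Y_m^+):\bbf^{m,n}
\]
be the functors with respective kernels
\[
\cO_{\fZ_{m,n}}\otimes\det(F/U_n)^{m-n}\otimes\det(U_m)^{n-m},\qquad
\cO_{\fZ_{m,n}}\otimes\det(U_n/U_m)^{N-m-n}.
\]
We also write $\be^{(r)}$ and $\bbf^{(r)}$, where $r=n-m$, and we use the same letters for functors and their kernels. We need two facts from these papers.
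\begin{itemize}
\item[(a)] The left and right adjoints of $\be^{n,m}$ are $\bbf^{m,n}[\mp(n-m)(N-n-m)]$.
\item[(b)] The lowest cohomology sheaf of $\be^{(1)}\be^{(r-1)}$, and of $\be^{(r-1)}\be^{(1)}$, is $\be^{(r)}$ in degree $1-r$. The same holds for $\bbf$.
\end{itemize}
Put $s_0=\max(0,2k-N)$. For $s_0\le s\le k$, define
\begin{equation}\label{eq:terms}
\Theta^{(s)}=\begin{cases}\bbf^{k-s,N-k}\,\be^{k,k-s}&\text{if }2k\le N,\\ \be^{N-k+s,N-k}\,\bbf^{k,N-k+s}&\text{if }2k>N.\end{cases}
\end{equation}
Include each factor as a lowest cohomology sheaf by (b), and apply the counit from (a) to the two middle factors. This gives maps $\partial_s:\Theta^{(s)}\to\Theta^{(s-1)}[1]$, which form the \emph{Rickard complex}
\begin{equation}\label{eq:Rickard}
\Theta^{(k)}[s_0-k]\longrightarrow\cdots\longrightarrow\Theta^{(s_0+1)}[-1]\longrightarrow\Theta^{(s_0)}.
\end{equation}

\begin{thm}[\cite{CKL-sl2}]\label{thm:CKL}
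The Rickard complex has a unique right convolution, and this kernel induces an equivalence $\Db(Y_k^+)\to\Db(Y^+_{N-k})$.
\end{thm}

A \emph{relative kernel} will mean a $\GL(F)$-equivariant complex on a derived fibre product over $\gl(F)$. Relative kernels can be composed, and pulled back along \eqref{eq:base}. The kernels $\be$ and $\bbf$ are relative, and so are their adjoints by Grothendieck duality.

The isomorphisms in (a) and (b) hold for relative kernels too. Indeed, the direct image from the fibre product to the product is $t$-exact, conservative, and fully faithful on sheaves. All units on $\fZ_{m,n}$ are constant, so two equivariant structures on a line bundle differ by a character of $\GL(F)$, which is detected on the centre. The centre acts on any composite of $\be$'s and $\bbf$'s from $Y_n^+$ to $Y_m^+$ with the same weight $n(n-N)-m(m-N)$, so these characters are trivial.

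Thus \eqref{eq:Rickard} is a sequence of maps of relative kernels. By Lemma~\ref{lem:base}, its pullback to $B$ consists of kernels between quiver varieties. We will see in Proposition~\ref{prop:conv} that this pullback has a unique convolution, which defines
\[
\bT_i:\Db(\fM_{\theta^+}(v))\longrightarrow\Db(\fM_{\theta^+}(s_i*v)).
\]
In the setting of \cite{CKL-quiver} this is their equivalence, with the conical $\bC^\times$-action forgotten. To see this, note that $\be$ and $\bbf$ pull back to the kernels in \cite[\S3.5]{CKL-quiver}. The differentials there are built by the same recipe \cite[\S2.6]{CK}, from maps that are unique up to scalars, and flat base change preserves compositions, adjunctions and lowest cohomology sheaves.

For $n\in\bZ$ we also consider the twisted functor
\[
\bT_i^{[n]}=\cL_{-ns_i\varpi_i}\circ\bT_i\circ\cL_{n\varpi_i}.
\]

\subsection{Main results}\label{sec:main}

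From now on $\delta$ is generic. The main theorem rests on the following two statements.

\begin{thm}\label{thm:wall}
With $n=\lfloor\lambda_i/2-\delta_i\rfloor$, we have $S_i\circ\bW^\delta_{\theta^+,\theta^-}\simeq\bT_i^{[n]}$. Moreover, the inverse of $\bT_i^{[n]}$ is $\bT_i^{[-1-n]}$.
\end{thm}

When $Q$ has one vertex, $2k\le N$ and $n=0$, the window is $[-k,N-k)$ and the first assertion is the main theorem of \cite{Tseu}.

\begin{thm}\label{thm:refl}
For all generic $\theta,\theta'$ and all $\sigma\in\sW$,
\[
S_\sigma\circ\bW^\delta_{\theta,\theta'}\simeq\bW^{\sigma\delta}_{\sigma\theta,\sigma\theta'}\circ S_\sigma,
\]
where the window on the right belongs to the dimension vector $\sigma*v$.
\end{thm}

\begin{thm}\label{thm:main}
Let $\theta$ be generic and dominant, and let $\sigma=s_{i_r}\cdots s_{i_1}$ be any word in the simple reflections. Put
\[
n_t=\bigl\lfloor(\lambda/2-\delta)\cdot s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}\bigr\rfloor,\qquad1\le t\le r .
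\]
Then
\[
S_\sigma\circ\bW^\delta_{\theta,\sigma^{-1}\theta}\simeq\bT_{i_r}^{[n_r]}\circ\cdots\circ\bT_{i_1}^{[n_1]} .
\]
\end{thm}

\begin{proof}[Proof, assuming Theorems~\ref{thm:wall} and~\ref{thm:refl}]
Write $i=i_r$ and $\sigma=s_i\sigma'$. By \eqref{eq:formal} and Theorem~\ref{thm:refl},
\begin{align*}
S_\sigma\,\bW^\delta_{\theta,\sigma^{-1}\theta}
&\simeq S_i\,S_{\sigma'}\,\bW^\delta_{\sigma'^{-1}\theta,\sigma^{-1}\theta}\,\bW^\delta_{\theta,\sigma'^{-1}\theta}\\
&\simeq\bigl(S_i\,\bW^{\sigma'\delta}_{\theta,s_i\theta}\bigr)\bigl(S_{\sigma'}\,\bW^\delta_{\theta,\sigma'^{-1}\theta}\bigr).
\end{align*}
Take $\theta^0$ in the $i$-th facet of the dominant chamber. Then $\fM_\theta=\fM_{\theta^+}$, and applying $S_i$ gives $\fM_{s_i\theta}=\fM_{\theta^-}$. Since $\lambda(\sigma'*v)=\sigma'\lambda$, Theorem~\ref{thm:wall} identifies the first bracket with $\bT_i^{[n_r]}$. We conclude by induction on $r$.
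\end{proof}

If the word is reduced, the roots $s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ are the positive roots made negative by $\sigma$. Under the hypothesis of Theorem~\ref{thm:A} all $n_t$ vanish, and that theorem follows. In particular, $\bT_\sigma=\bT_{i_r}\cdots\bT_{i_1}$ is independent of the reduced word for every quiver. We record three further consequences.

\begin{cor}\label{cor:square}
For $\theta,\sigma,x$ as in Theorem~\ref{thm:A}, the pure braid $\bT_{\sigma^{-1}}\bT_\sigma$ is a single window shift:
\[
\bT_{\sigma^{-1}}\circ\bT_\sigma\simeq\bigl(\bW^{\lambda/2+x}_{\theta,\sigma^{-1}\theta}\bigr)^{-1}\circ\bW^{\lambda/2-x}_{\theta,\sigma^{-1}\theta}.
\]
\end{cor}

\begin{proof}
For $\delta=\lambda/2+x$ all $n_t$ equal $-1$, and $\bT_i^{[-1]}$ is inverse to $\bT_i$. So Theorem~\ref{thm:main} gives $S_\sigma\bW^{\lambda/2+x}_{\theta,\sigma^{-1}\theta}\simeq(\bT_{\sigma^{-1}})^{-1}$.
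\end{proof}

\begin{cor}\label{cor:mon}
For dominant $\theta$, the following groups of autoequivalences of $\Db(\fM_\theta(v))$ coincide:
\begin{enumerate}
\item the words in the $\bT_i^{\pm1}$ and the $\cL_\chi$ whose image in $\sW$ is trivial;
\item the composites, starting and ending at $\theta$, of the $\cL_\chi$ and of arbitrary window equivalences between parameters in the cone $\sW\cdot\bR^I_{>0}$.
\end{enumerate}
For a Dynkin quiver, the second group is the whole monodromy group of \cite{HLS}.
\end{cor}

\begin{proof}
Identify $\fM_{\sigma^{-1}\theta}(v)$ with $\fM_\theta(\sigma*v)$ by $S_\sigma$, for each $\sigma$. This preserves the set of line bundles $\cL_\chi$. By Theorems~\ref{thm:wall} and~\ref{thm:refl}, each $\bT_i^{\pm1}$ becomes a window equivalence from $\sigma^{-1}\theta$ to $(s_i\sigma)^{-1}\theta$. Conversely, by Theorem~\ref{thm:main} and \eqref{eq:formal}, a window equivalence from $\sigma^{-1}\theta$ to $\sigma'^{-1}\theta$ becomes a word lying over $\sigma'\sigma^{-1}$. For a Dynkin quiver, the cone contains every generic parameter.
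\end{proof}

\begin{cor}\label{cor:real}
Let $\alpha=\sigma^{-1}\alpha_i$ be a real root. Let $\theta,\theta'$ be generic parameters sufficiently close to a general point of $\alpha^\perp$, with $\theta\cdot\alpha>0>\theta'\cdot\alpha$. Then
\[
\bW^\delta_{\theta,\theta'}\simeq S_{s_i\sigma}^{-1}\circ\bT_i^{[n]}\circ S_\sigma,\qquad n=\lfloor(\lambda/2-\delta)\cdot\alpha\rfloor .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:refl}, and then Theorem~\ref{thm:wall} with $\theta^+=\sigma\theta$ and $\theta^-=\sigma\theta'$.
\end{proof}

Our last result is the precise form of Theorem~\ref{thm:B}. Primes denote tautological bundles on the second factor.

\begin{thm}\label{thm:graph}
The closure $\Gamma\subset\cU_{\theta^+}\times\cU_{\theta^-}$ of the graph of the natural birational map is Cohen--Macaulay. The equivalence
\[
\Psi S_i\bT_i\Psi^{-1}:\MF(\cU_{\theta^+},w)\longrightarrow\MF(\cU_{\theta^-},w)
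\]
is induced by the kernel $\cO_\Gamma\otimes\det(V_i)^{v_i}\otimes\det(V_i')^{-v_i}$.
\end{thm}

It remains to prove Theorems~\ref{thm:wall}, \ref{thm:refl} and~\ref{thm:graph}.

\subsection{The kernels}\label{sec:kernel}

We first construct a model of the kernel that does not depend on $N$. Let $V$ and $V'$ have dimension $k$, and let $H=\GL(V)\times\GL(V')$ act on
\[
M=\Hom(V',V)\oplus\Hom(V,V')\ni(\beta,\tau).
\]
This is Tseu's quasi-symmetric model \cite[\S3.6]{Tseu} without its Lie algebra directions. Let $\Lambda\subset M$ be the reduced variety $\{\beta\tau=0,\ \tau\beta=0\}$, and put
\[
L=\det(V)\otimes\det(V')^{-1}.
\]
The $H$-orbits in $\Lambda$ are classified by the pairs $(r,t)=(\rk\beta,\rk\tau)$ with $r+t\le k$, and such an orbit has dimension $k^2-(k-r-t)^2$. Let $O_s$ and $D_s$ be the orbits of types $(k-s,s)$ and $(k-s,s-1)$, with $D_0=D_{k+1}=\emptyset$. The irreducible components of $\Lambda$ are the closures $\Lambda_s$ of the $O_s$, for $0\le s\le k$.

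We say that an equivariant sheaf on $M$ \emph{has weights in} $[m,m']$ if every weight of $\GL(V')$ on its derived fibre at the origin lies in $[m,m']^k$. The weights of $V'$ itself are the standard basis vectors.

\begin{lem}\label{lem:comp}
Let $J_s\subset\Gr(k-s,V)\times M$ be the scheme of triples $(U,\beta,\tau)$ with $\im\beta\subset U\subset\ker\tau$ and $\beta\tau=0$. Then $J_s$ has dimension $k^2$, and the derived direct image of $\cO_{J_s}$ on $M$ is $\cO_{\Lambda_s}$. This sheaf is Cohen--Macaulay and has weights in $[s-k,s]$.
\end{lem}

\begin{proof}
Add to the data a subspace $U'\subset V'$ of dimension $s$ with $\im\tau\subset U'\subset\ker\beta$. The resulting variety $\widetilde J_s$ is the total space of the completely reducible homogeneous bundle
\[
\Hom(V'/U',U)\oplus\Hom(V/U,U')
\]
on a product of two Grassmannians. It has dimension $k^2$, and it maps birationally onto $\Lambda_s$ and onto the reduced scheme of $J_s$. Therefore $J_s$ is cut out by a regular section of $\Hom(V/U,U)$ inside the vector bundle $\Hom(V',U)\oplus\Hom(V/U,V')$ over $\Gr(k-s,V)$. It is smooth where $V/U\to V'$ is injective, so it is reduced.

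By Kempf's theorem \cite[Theorem 0]{Kempf76}, the image of a birational collapsing of a completely reducible homogeneous bundle is normal and Cohen--Macaulay, with rational singularities. Apply this to $\widetilde J_s\to\Lambda_s$, and also fibrewise over $\Gr(k-s,V)$ to $\widetilde J_s\to J_s$. This proves everything except the bound on the weights.

For that bound, the Koszul resolutions show that $\cO_{J_s}$ is built from the bundles
\[
\textstyle\bigwedge^\bullet\bigl(V'\otimes(V/U)^\vee\bigr)\otimes\bigwedge^\bullet\bigl(U\otimes V'^\vee\bigr)\otimes\bigwedge^\bullet\bigl((V/U)\otimes U^\vee\bigr)
\]
on $\Gr(k-s,V)\times M$. The $\GL(V')$-weights of the three factors have coordinates in $[0,s]$, $[s-k,0]$ and $\{0\}$, and $\GL(V')$ acts trivially on the Grassmannian.
\end{proof}

The sheaf in the next proposition is a version, independent of $N$, of the one in \cite[\S3]{Cautis}.

\begin{prop}\label{prop:T}
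There is an $H$-equivariant coherent sheaf $\cT$ on $\Lambda$, invertible on $\Lambda^\circ=\bigcup_s(O_s\cup D_s)$, with the following properties.
\begin{enumerate}
\item It has a filtration with successive quotients $\cO_{\Lambda_s}\otimes L^s$, in the order $s=0,\dots,k$ starting from the subsheaf.
\item It has a filtration with successive quotients $\cO_{\Lambda_s}\otimes L^{s+1}$, in the opposite order.
\item It has a finite equivariant free resolution over $M$ in which all $\GL(V')$-weights of the generators lie in $[-k,-1]^k$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$ take $\cT=\bC$. Otherwise $\Lambda^\circ$ is covered by the open sets $\Omega_s=O_{s-1}\cup D_s\cup O_s$, for $1\le s\le k$. Splitting off invertible blocks of $\beta$ and $\tau$ shows that $\Omega_s$ is locally the product of a smooth variety with the node $\{\beta_0\tau_0=0\}$, where $\beta_0$ and $\tau_0$ are the remaining $1\times1$ blocks. In particular, $\Lambda_s^\circ=\Lambda_s\cap\Lambda^\circ$ is smooth.

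On $O_s$, both $V$ and $V'$ are extensions of $\im\beta$ and $\im\tau$. This gives an invariant trivialization $\phi_s$ of $L$. On $\Lambda^\circ_s$ it is a unit times $\beta_0$ near $D_{s+1}$, and a unit times $\tau_0^{-1}$ near $D_s$. Glue the line bundles $L^s|_{\Omega_s}$ by the maps $\phi_s:L^s\to L^{s+1}$ on $\Omega_s\cap\Omega_{s+1}=O_s$. We obtain a line bundle $\cN$ on $\Lambda^\circ$ with
\[
\cN|_{\Lambda_s^\circ}\cong L^s(D_{s+1})\cong L^{s+1}(D_s),\qquad0\le s\le k.
\]
Filter $\cN$ by the subsheaves of sections supported on $\Lambda_0\cup\dots\cup\Lambda_s$. The quotients are $\cN|_{\Lambda^\circ_s}(-D_{s+1})\cong L^s$. If we use $\Lambda_s\cup\dots\cup\Lambda_k$ instead, the quotients are $\cN|_{\Lambda_s^\circ}(-D_s)\cong L^{s+1}$.

Let $j:\Lambda^\circ\to\Lambda$ be the inclusion, and put $\cT=R^0j_*\cN$. Since $\Lambda_s$ is Cohen--Macaulay and $\Lambda_s\setminus\Lambda_s^\circ$ has codimension at least four, we have $R^0j_*\cO_{\Lambda_s^\circ}=\cO_{\Lambda_s}$ and $R^1j_*\cO_{\Lambda_s^\circ}=0$. This gives (1) and (2).

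By Lemma~\ref{lem:comp}, the first filtration shows that $\cT$ has weights in $[-k,0]$, and the second shows that it has weights in $[-k-1,-1]$. So it has weights in $[-k,-1]$. Each $\phi_s$ is homogeneous for the scaling of $M$, so $\cT$ can be graded by shifting the gradings of the $L^s|_{\Omega_s}$ one after another. Its minimal graded free resolution satisfies (3).
\end{proof}

To bring in $F$, let $\dot P$ be the quotient stack by $H$ of the space of triples
\[
a:V\hookrightarrow F,\qquad b':F\to V',\qquad\beta:V'\to V .
\]
Setting $\tau=b'a$ defines a $\GL(F)$-invariant map $\rho:\dot P\to[M/H]$, which is smooth because $a$ is injective. The substack $\dot Z=\rho^{-1}(\Lambda)$ is a correspondence over $\gl(F)$:
\begin{equation}\label{eq:corr}
Y_k^+\xleftarrow{\ p\ }\dot Z\xrightarrow{\ q\ }\fX_k,\qquad p(a,b',\beta)=(a,\beta b'),\quad q(a,b',\beta)=(a\beta,b').
\end{equation}
Let $Z\subset\dot Z$ be the open part where $b'$ is surjective. It is a closed subvariety of $Y_k^+\times Y_k^-\cong Y_k^+\times Y_{N-k}^+$, and its image under $\rho$ is $\Lambda\cap\{\rk\tau\ge s_0\}$. The pairs $(a,b')$ of full rank with a given product form a single $\GL(F)$-orbit. Hence the preimage in $Z$ of an $H$-orbit is a $\GL(F)$-orbit or is empty.

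\begin{lem}\label{lem:terms}
For $0\le k\le N$ and $s_0\le s\le k$, both composites in \eqref{eq:terms} have the relative kernel $\rho^*(\cO_{\Lambda_s}\otimes L^s)|_Z$.
\end{lem}

\begin{proof}
This is the computation of \cite[Proposition 6.3]{CKL-sl2}. The fibre product of $\fZ_{k-s,k}$ and $\fZ_{k-s,N-k}$ over $Y^+_{k-s}$ parametrizes a subspace $U\subset V\cap\ker b'$ and a map $f:F\to U$ that kills $V$ and $\ker b'$. Writing $f=a\beta b'$ identifies it with the pullback of $J_s$. It has the expected dimension $2k(N-k)$, so the fibre product is Tor-independent. The line bundles multiply to
\[
\det(F/V)^{-s}\otimes\det(U)^s\otimes\det(\ker b'/U)^s\cong L^s .
\]
Now use Lemma~\ref{lem:comp} and flat base change.

For the second composite, the intermediate subspace is $\widehat U=b'^{-1}(U')$, where $U'\subset V'$ has dimension $s$. The fibre product is the pullback of the scheme obtained from $J_{k-s}$ by exchanging $V$ with $V'$ and $\beta$ with $\tau$. The line bundles multiply to $\det(\widehat U/V)^{-s}\otimes\det(F/\widehat U)^{-s}\otimes\det(\ker b')^s\cong L^s$, and we conclude as before.
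\end{proof}

For $2k\le N$, the description of the kernel and of its inverse in the next proposition goes back to \cite{Cautis}; see also \cite[Lemma 7.4]{CKL-quiver}. We include a proof that works for relative kernels and for all $k$.

\begin{prop}\label{prop:conv}
The relative kernel $\cT_k=\rho^*\cT|_Z$ is a convolution of \eqref{eq:Rickard}. Its pullback to $B$ is the unique convolution of the pulled back complex. The inverse of the relative kernel $\cT_{N-k}$ is $\cT_k\otimes L^{-1}$.
\end{prop}

\begin{proof}
The $\Theta^{(s)}$ are sheaves by Lemma~\ref{lem:terms}. So a convolution is a filtered sheaf with successive quotients $\Theta^{(s_0)},\dots,\Theta^{(k)}$, in which consecutive quotients are joined by the classes $\partial_s\in\Ext^1(\Theta^{(s)},\Theta^{(s-1)})$. Any such iterated extension is Cohen--Macaulay. It is therefore the underived direct image of its restriction to the open set $\Omega$ obtained by removing $Z\setminus\rho^{-1}(\Lambda^\circ)$ from $Y_k^+\times Y_k^-$.

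On $\Omega$, the supports of non-consecutive terms are disjoint. Hence the filtered sheaf is determined by the classes $\partial_s|_\Omega$, and it decomposes if one of them vanishes. The same argument applies after the smooth base change to $B$, which proves uniqueness there. The kernel in Theorem~\ref{thm:CKL} is indecomposable, since it induces an equivalence between the derived categories of connected varieties. So every $\partial_s|_\Omega$ is nonzero.

Still on $\Omega$, the terms $\Theta^{(s)}$ and $\Theta^{(s-1)}$ are line bundles on smooth subvarieties that meet cleanly along the divisor $Z\cap\rho^{-1}(D_s)$. A Koszul resolution shows that the sheaf $\mathcal Hom(\Theta^{(s)},\Theta^{(s-1)})$ vanishes and that $\mathcal Ext^1(\Theta^{(s)},\Theta^{(s-1)})$ is a line bundle on this divisor. The divisor is a $\GL(F)$-orbit, so the invariant part of $\Ext^1_\Omega$ has dimension at most one, and it is spanned by $\partial_s$. The filtration of $\cT_k$ from Proposition~\ref{prop:T}(1) also has invariant extension classes. They are nonzero, because a line bundle on a node does not split. After rescaling the identifications of the quotients, these classes equal the $\partial_s$ on $\Omega$. The resulting isomorphisms of extensions are unique, hence equivariant, and they extend across the complement of $\Omega$. So $\cT_k$ is a convolution as a relative kernel.

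The inverse of $\cT_{N-k}$ is its adjoint. By (a), the adjoint of each term of its Rickard complex is one of the composites in \eqref{eq:terms}, the two shifts cancelling. The inverse is thus an indecomposable iterated extension of the same sheaves $\Theta^{(s)}$ in the opposite order, with invariant extension classes. The argument above, with Proposition~\ref{prop:T}(2), identifies it with $\cT_k\otimes L^{-1}$. The two relative composites of these kernels have direct image $\cO_\Delta$ on the product, and the centre of $\GL(F)$ acts trivially on them. As in \S\ref{sec:sl2}, they are the identity as relative kernels.
\end{proof}

The functor $\bT_i^{[n]}$ is induced by the pullback of $\cT_k\otimes L^n$. On $Y_k^+\times Y^+_{N-k}$ we have $L=\det(U_k)\otimes\det(U_{N-k})\otimes\det(F)^{-1}$, which is symmetric in the two factors. So Proposition~\ref{prop:conv} gives
\begin{equation}\label{eq:inverse}
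\bT_i^{[-1-n]}\circ\bT_i^{[n]}\simeq\on{id}.
\end{equation}

\subsection{Extension to stacks}\label{sec:stack}

As in \cite[\S3.5]{Tseu}, we now allow $b'$ to have any rank. Pull back the correspondence \eqref{eq:corr} and the sheaf $\rho^*\cT$ along $\fB\to\fb$, with no stability condition on the base. This defines a functor on quasi-coherent complexes
\[
\bE=q_*\bigl(p^*(-)\otimes\rho^*\cT\bigr):D(\fX_v^+)\longrightarrow D(\fX_v).
\]

\begin{lem}\label{lem:ext}
Let $\cF\in\Db(\fX_v^+)$.
\begin{enumerate}
\item There are natural isomorphisms
\[
\bE(\cF)|_{\fX_v^+}\cong\cF,\qquad\bE(\cF)|_{\fM_{\theta^-}(v)}\cong S_i\bT_i\bigl(\cF|_{\fM_{\theta^+}(v)}\bigr).
\]
\item If $0<\lambda_i/2-\delta_i<1$, then $\bE(\cF)\in\cG_\delta(X_v,\GL(V_i))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $a\beta$ is injective exactly when $\beta$ is invertible. This part of $\dot Z$ is the diagonal of $Y_k^+$. It lies over $O_0$, where $\cT$ is trivial by Proposition~\ref{prop:T}(1). This gives the first isomorphism. The second follows from Proposition~\ref{prop:conv} and Lemma~\ref{lem:base}, since $\bE$ commutes with restriction to the open substack $B\subset\fB$.

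(2) View $\rho^*\cT$ as a $\GL(V')$-equivariant sheaf $\dot\cT$ on $Y_k^+\times X_k$. Its support is proper over $X_k$. Let $\overline\cF$ be the direct image of $\cF$ on the smooth variety $Y_k^+\times X'$. By base change and the projection formula, $\kappa_*\bE(\cF)$ is obtained by applying the kernel $\dot\cT$ to $\overline\cF$, relatively over $X'$. In particular, it is bounded and coherent. Its fibre at $(x,x')\in X_k\times X'$ is
\[
R\Gamma\bigl(Y_k^+,\ \overline\cF|_{Y_k^+\times\{x'\}}\otimes\dot\cT|_{Y_k^+\times\{x\}}\bigr).
\]
Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a cocharacter of $\GL(V')$ that fixes $x$. It acts on this complex only through $\dot\cT|_{Y_k^+\times\{x\}}$. The weights of the latter can be read off after taking the direct image along the affine map $Y_k^+\to\Gr(k,F)$.

The stack $\dot P$ is the zero locus in $\Gr(k,F)\times[X_k/\GL(V')]$ of the regular section $V'\to F/V$. Its Koszul complex $\bigwedge^\bullet(V'\otimes(F/V)^\vee)$ has $\GL(V')$-weights in $[0,N-k]^k$. Combining this with Proposition~\ref{prop:T}(3), the direct image of $\dot\cT$ on $\Gr(k,F)\times X_k$ is built from bundles on the Grassmannian tensored with representations whose weights $\chi$ lie in $[-k,N-k-1]^k$. Since $\lambda_i=N-2k$, the hypothesis on $\delta_i$ gives $|\chi_c-\delta_i|\le N/2$ for all $c$. Hence
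\[
\Bigl|\sum_c\gamma_c(\chi_c-\delta_i)\Bigr|\le\frac N2\sum_c|\gamma_c|=\frac12\eta_\gamma(X_v),
\]
which is \eqref{eq:grr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
The statement about inverses is \eqref{eq:inverse}. For the first statement, \eqref{eq:formal} with $\chi=n\varpi_i$ reduces us to $n=0$. Let $\cF\in\cW_\delta$. By Lemma~\ref{lem:ext}, both $\cF$ and $\bE(\cF|_{\fX_v^+})$ lie in $\cG_\delta(X_v,\GL(V_i))$, and their restrictions to $\fX_v^+$ are naturally isomorphic. Lemma~\ref{lem:ff}, with $G_0=\GL(V_i)$ and $\cL=\det(V_i)^{-1}$, lifts this to a natural isomorphism $\cF\cong\bE(\cF|_{\fX_v^+})$. Restricting it to $\fM_{\theta^-}(v)$ gives $\bW^\delta_{\theta^+,\theta^-}\simeq S_i\bT_i$.
\end{proof}

\subsection{Reflections of windows}\label{sec:refl}

The stacks $\fX_v$ and $\fX_{s_i*v}$ are not isomorphic in general. We compare their windows on the common open substack $\fX_v^+\cong\fX^-_{s_i*v}$.

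\begin{lem}\label{lem:descend}
Restriction to $\fX_v^\pm$ maps $\cW_\delta$ into $\cG_\delta(Y_k^\pm\times X',K)$.
\end{lem}

\begin{proof}
Put $Y=Y_k^\pm\times X'$, and let $\widetilde Y\subset\{ba=0\}\subset X_v$ be the principal $\GL(V)$-bundle over $Y$. Suppose that a cocharacter $\gamma$ of $K$ fixes $y\in Y$. Choose a point $x\in\widetilde Y$ over $y$. Then $\gamma$ lifts uniquely to a cocharacter of $G_v$ that fixes $x$, which we also call $\gamma$, and $\wt_\gamma\delta_y=\langle\gamma,\delta\rangle$. Put $c=\eta_\gamma(\gl(V))$. The tangent space to the $\GL(V)$-orbit of $x$ and the normal space to $\widetilde Y$ are both isomorphic to $\gl(V)$, so
\[
\eta_\gamma(X_v)=\eta_\gamma(T_yY)+2c .
\]

Let $\cF\in\cW_\delta$, and let $E$ be the fibre at $y$ of the direct image of $\cF|_{\fX_v^\pm}$ on $Y$. Complete the entries of $ba$ to a $\gamma$-homogeneous system of local coordinates at $x$. The Koszul complex of these coordinates shows that the direct image of $\cF$ on $X_v$ has fibre $\bigoplus_jE\otimes\bigwedge^j\gl(V)[j]$ at $x$. So if $m$ is a weight of $E$, then both $m+c$ and $m-c$ are weights of this fibre. By \eqref{eq:window},
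\[
|m-\wt_\gamma\delta_y|+c\le\tfrac12\eta_\gamma(X_v)=\tfrac12\eta_\gamma(T_yY)+c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
It is enough to treat $\sigma=s_i$. Suppose first that $\theta_i,\theta_i'>0$. The isomorphism \eqref{eq:LMN} identifies $Y=Y_k^+\times X'$ with $Y^-_{N-k}\times X'$. It respects the action of $K$ and the moment map, and it matches $\cL_\delta$ with $\cL_{s_i\delta}$. By Lemma~\ref{lem:descend}, the window $\cW_\delta$ for $v$ and the window $\cW_{s_i\delta}$ for $s_i*v$ both restrict into the same category $\cG_\delta(Y,K)$. We obtain two functors
\[
\Db(\fM_\theta(v))\longrightarrow\cG_\delta(Y,K)
\]
by lifting to one of the two windows and then restricting. Both are right inverse to the restriction to $\fM_\theta(v)$.

Lemma~\ref{lem:ff} applies with $G_0=K$ and the linearization $\cL_{-\theta}$. Indeed, let $u\in\bZ^I$ be the vector of weights of $\gamma$ on the lines $\det(V_j)_y$. If the weight of the linearization is nonzero, then $u\ne0$, so $\delta\cdot u$ is irrational. The restriction to $\fM_\theta(v)$ is therefore fully faithful on $\cG_\delta(Y,K)$, and the two functors are isomorphic. Restricting them to $\fM_{\theta'}(v)\subset\fX_v^+$ proves this case. The case $\theta_i,\theta'_i<0$ follows by exchanging $v$ and $s_i*v$.

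By \eqref{eq:formal}, it remains to treat the single pair $(\theta^+,\theta^-)$. Here the assertion is equivalent to
\[
\bigl(S_i\,\bW^{s_i\delta}_{\theta^+,\theta^-}\bigr)\circ\bigl(S_i\,\bW^\delta_{\theta^+,\theta^-}\bigr)\simeq\on{id}.
\]
The reflection changes the sign of the irrational number $\lambda_i/2-\delta_i$. So by Theorem~\ref{thm:wall} the two factors are $\bT_i^{[-1-n]}$ and $\bT_i^{[n]}$, and the assertion is \eqref{eq:inverse}.
\end{proof}

\subsection{The closure of the graph}\label{sec:graph}

Let $\theta$ and $\theta'$ be any generic parameters. The varieties $\cY_\theta$ and $\cY_{\theta'}$ have the same dimension $\ell$, and both are projective over $\cY_0=(X_v\oplus\fg_v)/\!\!/G_v$. The two projections are isomorphisms over the open set $\cY^\circ\subset\cY_0$ of closed orbits with trivial stabilizer. The following is a form of Reineke's smallness theorem \cite{Reineke}.

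\begin{lem}\label{lem:small}
The complement of $\cY^\circ$ in $\cY_\theta\times_{\cY_0}\cY_{\theta'}$ has dimension less than $\ell$.
\end{lem}

\begin{proof}
Consider one of the finitely many Luna strata of $\cY_0\setminus\cY^\circ$, with stabilizer $G_x$ and slice representation $E$. The group $G_x$ is a product of general linear groups, so its maximal torus $T$ has dimension $r\ge1$. The representation $E$ is self-dual, because $X_v\oplus\fg_v$ and $\fg_v/\fg_x$ are. We have $\ell=\dim E-\dim G_x$, and the stratum has dimension $\dim E^{G_x}\le\dim E^T$.

By the Hilbert--Mumford criterion, the null cone of $E$ is a finite union of sets $G_x\cdot E^{\gamma>0}$, and each $E^{\gamma>0}$ is stable under a Borel subgroup. So the null cone has dimension at most $\frac12(\dim G_x-r)+\frac12(\dim E-\dim E^T)$. By the slice theorem, and because $G_v$ acts freely on the semistable loci, the fibres of $\cY_\theta$ and $\cY_{\theta'}$ over the stratum have dimension at most this number minus $\dim G_x$. That bound equals $\frac12(\ell-r-\dim E^T)$. Hence the fibre product has dimension at most $\ell-r$ over the stratum.
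\end{proof}

Taking $\theta'=\theta$ shows that $\cY^\circ$ is nonempty. Let $\overline\Gamma\subset\cY_\theta\times\cY_{\theta'}$ be its closure. For each window bundle $E$, the restrictions $E_\theta$ and $E_{\theta'}$ are identified over $\cY^\circ$. This gives a pairing of $E_\theta^\vee\boxtimes E_{\theta'}$ into the function field of $\overline\Gamma$. Let $\cK_\delta$ be the fractional ideal generated by the images of all these pairings.

\begin{prop}\label{prop:ideal}
The sheaf $\cK_\delta$ is Cohen--Macaulay. Its integral functor sends $E_\theta$ to $E_{\theta'}$, naturally in the window bundle $E$. As a kernel for matrix factorizations, it induces the window equivalence $\MF(\cY_\theta,w)\to\MF(\cY_{\theta'},w)$.
\end{prop}

\begin{proof}
We compare the homological dimension of a kernel with the codimension of its support, as in \cite{BKR}. Let $A=\on{End}(\cV)$, a finite algebra over $\cO(\cY_0)$, and put
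\[
\cK=\cV_\theta^\vee\boxtimes_A^{\mathbf L}\cV_{\theta'}.
\]
By Theorem~\ref{thm:HLS}(1), its integral functor sends $E_\theta$ to $E_{\theta'}$ naturally. A bimodule resolution of $A$ represents $\cK$ by a complex of vector bundles in degrees $\le0$, and exhibits $\mathcal H^0(\cK)$ as a quotient of $\cV_\theta^\vee\boxtimes\cV_{\theta'}$. Since $\cO(\cY_0)$ is central in $A$, the support of $\cK$ lies in $\cY_\theta\times_{\cY_0}\cY_{\theta'}$.

The cohomology of the fibre $\cK|_{(y,y')}$ in degree $-j$ is dual to $\Ext^j_A(\cV_y^\vee,\cV_{y'}^\vee)$. Under the tilting equivalence for $\cY_{\theta'}$, the right $A$-module $\cV_{y'}^\vee$ corresponds to $\cO_{y'}$. By Serre duality, this Ext group is therefore dual to $\Ext_A^{\ell-j}(\cV_{y'}^\vee,\cV_y^\vee)$, which vanishes for $j>\ell$. So $\cK$ is locally a complex of free modules in degrees $[-\ell,0]$. Its support has codimension at least $\ell$ by Lemma~\ref{lem:small}. The acyclicity lemma \cite{PS} now shows that $\cK$ is a sheaf. As its projective dimension is at most $\ell$, it is Cohen--Macaulay of pure dimension $\ell$. By Lemma~\ref{lem:small} again, its only associated point is the generic point of $\overline\Gamma$.

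The restriction of $\cK$ to $\cY^\circ\times\cY^\circ$ does not depend on $\theta'$. For $\theta'=\theta$, the pairing identifies $\cK$ with $\cO_\Delta$, because $\cV_\theta$ is a tilting generator. Hence $\cK$ embeds in the function field of $\overline\Gamma$, and its image is $\cK_\delta$.

The sheaf $\cK_\delta$ is graded, and the two potentials agree on $\overline\Gamma$, so it is a kernel for matrix factorizations. Applying the natural isomorphism above to the components of an object of $\cW_\delta$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The case $k=0$ is trivial, so let $k\geq1$. First consider $X_k\oplus\gl(V)\ni(a,b,\epsilon)$, with its two GIT quotients $\cY_k^\pm$, the graph closure $\overline\Gamma_k$, and the window whose integral weights are $[0,N-1]^k$. On $\cY_k^+$, the map
\[
(a,a\epsilon,\dots,a\epsilon^{k-1}):V\longrightarrow F^{\oplus k}
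\]
is the inclusion of a subbundle. Over the graph, the identification $\beta:V'\to V$ satisfies $a\epsilon^j\beta=a'\epsilon'^j$ for all $j$. So $\beta$ extends to a morphism of vector bundles on the integral scheme $\overline\Gamma_k$. The window representations are polynomial, so their pairings are polynomials in $\beta$, and they include the trivial representation. Hence the fractional ideal in Proposition~\ref{prop:ideal} is $\cO_{\overline\Gamma_k}$. Thus $\overline\Gamma_k$ is Cohen--Macaulay. Moreover, if $p$ and $q$ denote its projections, then the map
\begin{equation}\label{eq:unit}
E|_{\cY_k^-}\longrightarrow q_*p^*\bigl(E|_{\cY_k^+}\bigr)
\end{equation}
induced by $\beta$ is an isomorphism for each window bundle $E$. Indeed, it agrees generically with the isomorphism of vector bundles given by Proposition~\ref{prop:ideal}.

Now return to $Q$, and take $\delta$ with $N/2-1<\delta_i<N/2$. By \eqref{eq:window}, the $\GL(V_i)$-weights of every window bundle lie in $[0,N-1]^k$. So \eqref{eq:unit} remains an isomorphism for the $K$-equivariant correspondence
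\[
\cY_k^+\times X'\times\fk\longleftarrow\overline\Gamma_k\times X'\times\fk\longrightarrow\cY_k^-\times X'\times\fk .
\]
It is natural for all morphisms of window bundles, as one checks on the graph. Therefore this correspondence carries one restriction of an object of $\cW_\delta$ to the other.

Restrict all three spaces to the locus where $(ab,x')\in\widetilde B$, and divide by $K$. By Lemma~\ref{lem:base}, the middle space becomes an integral Cohen--Macaulay closed subvariety of the product of the outer two, namely the closure of the graph. The outer spaces contain $\cU_{\theta^\pm}$ as open subsets, and these contain the critical loci by the last paragraph of the proof of Lemma~\ref{lem:ff}. Restricting a kernel to such open subsets does not change its functor on matrix factorizations. So $\Gamma$ is Cohen--Macaulay, and $\cO_\Gamma$ induces $\Psi\bW^\delta_{\theta^+,\theta^-}\Psi^{-1}$.

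For this $\delta$ we have $\lfloor\lambda_i/2-\delta_i\rfloor=-k$. By Theorem~\ref{thm:wall},
\[
S_i\bT_i\simeq\cL_{-k\varpi_i}\circ\bW^\delta_{\theta^+,\theta^-}\circ\cL_{k\varpi_i},
\]
which gives the stated kernel.
\end{proof}

\begin{thebibliography}{CKL13b}

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King and M.~Reid. The McKay correspondence as an equivalence of derived categories. \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 535--554.

\bibitem[Cau12]{Cautis}
S.~Cautis. Equivalences and stratified flops. \emph{Compos. Math.} \textbf{148} (2012), 185--208.

\bibitem[CK12]{CK}
S.~Cautis and J.~Kamnitzer. Braiding via geometric Lie algebra actions. \emph{Compos. Math.} \textbf{148} (2012), 464--506.

\bibitem[CKL10]{CKL-Duke}
S.~Cautis, J.~Kamnitzer and A.~Licata. Coherent sheaves and categorical $\mathfrak{sl}_2$ actions. \emph{Duke Math. J.} \textbf{154} (2010), 135--179.

\bibitem[CKL13a]{CKL-quiver}
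S.~Cautis, J.~Kamnitzer and A.~Licata. Coherent sheaves on quiver varieties and categorification. \emph{Math. Ann.} \textbf{357} (2013), 805--854.

\bibitem[CKL13b]{CKL-sl2}
S.~Cautis, J.~Kamnitzer and A.~Licata. Derived equivalences for cotangent bundles of Grassmannians via categorical $\mathfrak{sl}_2$ actions. \emph{J. Reine Angew. Math.} \textbf{675} (2013), 53--99.

\bibitem[HL15]{HL}
D.~Halpern-Leistner. The derived category of a GIT quotient. \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 871--912.

\bibitem[HL20]{HL-theta}
D.~Halpern-Leistner. Derived $\Theta$-stratifications and the $D$-equivalence conjecture. arXiv:2010.01127.

\bibitem[HLS20]{HLS}
D.~Halpern-Leistner and S.~V~Sam. Combinatorial constructions of derived equivalences. \emph{J. Amer. Math. Soc.} \textbf{33} (2020), 735--773.

\bibitem[Isi13]{Isik}
M.~U.~Isik. Equivalence of the derived category of a variety with a singularity category. \emph{Int. Math. Res. Not.} (2013), 2787--2808.

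\bibitem[Kem76]{Kempf76}
G.~R.~Kempf. On the collapsing of homogeneous bundles. \emph{Invent. Math.} \textbf{37} (1976), 229--239.

\bibitem[Kem78]{Kempf78}
G.~R.~Kempf. Instability in invariant theory. \emph{Ann. of Math.} \textbf{108} (1978), 299--316.

\bibitem[Maf02]{Maffei}
A.~Maffei. A remark on quiver varieties and Weyl groups. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{1} (2002), 649--686.

\bibitem[Nak98]{Nak98}
H.~Nakajima. Quiver varieties and Kac--Moody algebras. \emph{Duke Math. J.} \textbf{91} (1998), 515--560.

\bibitem[Nak03]{Nak03}
H.~Nakajima. Reflection functors for quiver varieties and Weyl group actions. \emph{Math. Ann.} \textbf{327} (2003), 671--721.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro. Dimension projective finie et cohomologie locale. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{42} (1973), 47--119.

\bibitem[Rei17]{Reineke}
M.~Reineke. Quiver moduli and small desingularizations of some GIT quotients. In \emph{Representation theory---current trends and perspectives}, Eur. Math. Soc., 2017.

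\bibitem[Tod19]{Toda}
Y.~Toda. Categorical Donaldson--Thomas theory for local surfaces. arXiv:1907.09076.

\bibitem[Tse24]{Tseu}
W.~Tseu. Window equivalences via categorical $\mathfrak{sl}(2)$ actions. arXiv:2412.15169.

\end{thebibliography}

\end{document}
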